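\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}[Prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\bk}{\backslash}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\vf}{\varphi}
\newcommand{\ve}{\varepsilon}

\title[The second moment formula for symplectic lattices]{A short proof of the second moment formula for symplectic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof, in every dimension, of the formula of Kelmer and Yu for the second moment of the Siegel transform over symplectic lattices. Poisson summation in one variable shows that the operator in their formula is conjugate to the symplectic Fourier transform. It is then a symmetric involution, and hence an isometry.
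\end{abstract}
\maketitle

\section*{Introduction}
The primitive Siegel transform of an integrable function $f$ on $\R^d$ assigns to a lattice $\Lambda$ the sum
$$F_f(\Lambda)=\sum_{v\in\Lambda_{\rm pr}}f(v)$$
over its primitive vectors. Siegel \cite{Siegel} computed its mean over all unimodular lattices, and Rogers \cite{Rogers} computed its second moment for $d\geq3$. When $d=2n$ one can average instead over the symplectic lattices $\Z^{2n}g$, $g\in\Sp(2n,\R)$. These form the space $Y_n=\Sp(2n,\Z)\bk\Sp(2n,\R)$, with invariant probability measure $\mu_n$. The mean value theorem persists here (see \cite{MS}): for $n\geq 1$ and $f$ nonnegative or integrable,
\begin{equation}\label{e:mean}
\int_{Y_n}F_f\,d\mu_n=\frac1{\zeta(2n)}\int_{\R^{2n}}f(x)\,dx.
\end{equation}
The second moment was found by Kelmer and Yu \cite[Theorem 1]{KY}, who applied it to lattice point counting. The purpose of this note is to give a short proof of their result.

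\begin{thm}[Kelmer--Yu]\label{t:main}
For every $n\geq1$ there is a linear isometry $\iota$ of $L^2_{\rm even}(\R^{2n})$ such that
\begin{equation}\label{e:main}
\int_{Y_n}|F_f|^2d\mu_n=\left|\frac1{\zeta(2n)}\int_{\R^{2n}}f\,dx\right|^2+\frac2{\zeta(2n)}\int_{\R^{2n}}\left(|f|^2+\overline{f}\,\iota(f)\right)dx
\end{equation}
for all even $f\in L^1(\R^{2n})\cap L^2(\R^{2n})$, and in particular for all even bounded $f$ of compact support.
\end{thm}

The proof in \cite{KY} expresses $F_f$ through Eisenstein series. It treats spherical $f$ by a contour shift, reaches the other $U(n)$-types by differential operators, and deduces that $\iota$ is an isometry from the functional equation of $\zeta$. For $n=1$ it refers to \cite{KM}. Other expressions for the second moment are also known. Athreya and Konstantoulas \cite{AK} classified the orbits of $\Sp(2n,\Z)$ on pairs of primitive vectors. Recently, for $n\geq2$, Holm and Kim \cite[Theorems 1.4 and 1.5]{HK} expressed the second moment of the sum over all nonzero vectors through the Radon and Fourier transforms, and Conrad and Holm \cite[Theorem 4]{CH} gave a variant of their proof. Both of these proofs average over Hecke neighbors at a prime $p$, sort pairs of vectors by their rank modulo $p$, and estimate the resulting lattice sums as $p\to\infty$.

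The argument below uses neither Eisenstein series nor Hecke operators, and $\zeta(s)$ enters only for real $s>1$. Let $Z\vf(x)=\sum_{k\geq1}\vf(kx)$, so that $F_{Z\vf}$ is the sum of $\vf$ over all nonzero lattice vectors, and let $\hat\vf$ be the symplectic Fourier transform. Unfolding and Poisson summation in one variable give \eqref{e:main} for $f=Z\vf$, with
\begin{equation}\label{e:iota}
\iota(Z\vf)=Z\hat\vf.
\end{equation}
This operator is an involution because the Fourier transform is one, and it is symmetric because the inner product on $L^2(Y_n)$ is Hermitian. So it is an isometry. It remains to see that the functions $Z\vf$ are dense, which for $n\geq2$ is M\"obius inversion and for $n=1$ takes one summation by parts.

\begin{rem}
For $n\geq2$, \eqref{e:iota} and \eqref{e:Z} below give the explicit formula
$$\iota(f)(x)=\sum_{k,l\geq1}\frac{\mu(l)}{l^{2n}}\,\hat f\left(\frac{kx}{l}\right),$$
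where $\mu$ is the M\"obius function and the series converges absolutely in $L^2$.
\end{rem}

\begin{rem}
Several ingredients come from earlier work. The reduction to a period, and the division of the lattice vectors into three classes, follow \cite[\S2.2 and \S3.1]{KY}, where the division is applied to the function $\|x\|^{-s}$. For $n\geq2$, the identity \eqref{e:inner} for $f=Z\vf$ is the formula of Holm and Kim, who also note its symmetry. A precursor of its Radon form was derived from \cite{KY} by Holm \cite[\S5]{Holm}. For $\SL_2(\Z)$, the use of full lattice sums and the symplectic Fourier transform goes back to Godement \cite{Godement}. The damping of $\mu(k)$ by $k^{-\ve}$ in Lemma \ref{l:dense} is borrowed from B\'aez-Duarte \cite{BD}. Our contribution is the short route to \eqref{e:inner}, the deduction of the isometry from it, and the density argument that includes $n=1$.
\end{rem}

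\section{Preliminaries and notation}
\subsection{Notation}
All functions are measurable, and $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(\R^{2n})$ or of $L^2(Y_n)$. We write vectors of $\R^{2n}$ as rows $(a,w,b)\in\R\times\R^{2n-2}\times\R$ and use the symplectic form defined recursively by
$$\omega\big((a,w,b),(a',w',b')\big)=ab'-ba'+\omega(w,w').$$
Let $G_n=\Sp(2n,\R)$ be its isometry group, $\Gamma_n=\Sp(2n,\Z)$, and $e=(0,0,1)$.

\subsection{Coordinates and Haar measure}\label{s:coord}
Let $Q\leq G_n$ be the stabilizer of $e$ and $Q(\Z)=Q\cap\Gamma_n$. The elements of $Q$ are the maps
\begin{equation}\label{e:q}
(a,w,b)q=\big(a,\ (w+at)m,\ b+a\tau+\omega(w,t)\big),
\end{equation}
with $t\in\R^{2n-2}$, $\tau\in\R$ and $m\in G_{n-1}$. Thus $Q$ is the semidirect product of a Heisenberg group and $G_{n-1}$, and it is unimodular. The invariant probability measure $dq$ on $Q(\Z)\bk Q$ is $dt\,d\tau\,d\mu_{n-1}(m)$, where $(t,\tau)$ runs over $[0,1)^{2n-1}$ and $m$ over a fundamental domain for $\Gamma_{n-1}$. When $n=1$ the variables $w,t,m$ are absent.

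\subsection{Fourier transform}
The symplectic Fourier transform is
$$\hat\vf(x)=\int_{\R^{2n}}\vf(y)\exp(-2\pi i\,\omega(y,x))\,dy.$$
It commutes with the action of $G_n$, and by Fourier inversion it is an involution of the even Schwartz functions. Let $\rho(x)=(1+\|x\|^2)^{-n-1}$. We call $\vf$ \emph{admissible} if it is even and continuous, and $|\vf|+|\hat\vf|\ll\rho$. Even Schwartz functions are admissible. So is $\rho$, because all its derivatives are integrable.

\subsection{Dilations}\label{s:dil}
Let $D_kf(x)=f(kx)$. Then $D_kD_l=D_{kl}$ and $\|D_kf\|_p=k^{-2n/p}\|f\|_p$. Hence the series
\begin{equation}\label{e:Z}
Z=\sum_{k\geq1}D_k,\qquad Z^{-1}=\sum_{k\geq1}\mu(k)D_k
\end{equation}
define mutually inverse bounded operators on $L^1(\R^{2n})$, and also on $L^2(\R^{2n})$ if $n\geq2$. For nonnegative or integrable $\vf$, regrouping the lattice vectors and applying \eqref{e:mean} gives
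\begin{equation}\label{e:full}
F_{Z\vf}(\Lambda)=\sum_{v\in\Lambda\setminus\{0\}}\vf(v),\qquad \int_{Y_n}F_{Z\vf}\,d\mu_n=\frac1{\zeta(2n)}\int Z\vf\,dx=\int\vf\,dx.
\end{equation}
If $|\vf|\ll\rho$, we also have
\begin{equation}\label{e:Zbound}
|Z\vf(x)|\ll Z\rho(x)\leq\int_0^\infty\rho(sx)\,ds\ll\|x\|^{-1}.
\end{equation}

\section{The Siegel transform and its period}
\subsection{Unfolding}
The map $g\mapsto eg$ identifies $Q\bk G_n$ with $\R^{2n}\setminus\{0\}$. We define the period of $F_f$ as the function on this space given by
$$\cP_f(eg)=\int_{Q(\Z)\bk Q}F_f(\Z^{2n}qg)\,dq.$$

\begin{Lem}\label{l:unfold}
If $f,h\in L^1(\R^{2n})$ and $\int\cP_{|f|}|h|\,dx<\infty$, then $F_f\overline{F_h}$ is integrable and
$$\int_{Y_n}F_f\overline{F_h}\,d\mu_n=\frac1{\zeta(2n)}\int_{\R^{2n}}\cP_f(x)\overline{h(x)}\,dx.$$
\end{Lem}
\begin{proof}
For primitive $v\in\Z^{2n}$ there is $v'\in\Z^{2n}$ with $\omega(v',v)=1$. The span of $v',v$ splits off as an orthogonal summand, so by induction $v$ is the last vector of a symplectic basis of $\Z^{2n}$. Thus $\Z^{2n}_{\rm pr}=e\Gamma_n$, and $F_h(\Z^{2n}g)=\sum_{\gamma\in Q(\Z)\bk\Gamma_n}h(e\gamma g)$. Since Lebesgue measure is an invariant measure on $Q\bk G_n$, integration in stages gives, for $f,h\geq0$,
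$$\int_{Y_n}F_fF_h\,d\mu_n=\int_{Q(\Z)\bk G_n}F_f(\Z^{2n}g)h(eg)\,d\mu_n(g)=c\int_{\R^{2n}}\cP_f(x)h(x)\,dx,$$
with $c$ depending only on $n$. The same computation with $1$ in place of $F_f$, compared with \eqref{e:mean}, shows that $c=1/\zeta(2n)$. The general case follows by linearity.
\end{proof}

\subsection{Period computation}
For $x\neq0$, put $\ell_\vf(x)=\int_\R\vf(sx)\,ds$ if $n=1$, and $\ell_\vf(x)=0$ if $n\geq2$.

\begin{Prop}\label{p:period}
For admissible $\vf$ we have $\ell_{\hat\vf}=\ell_\vf$ and
\begin{equation}\label{e:period}
\cP_{Z\vf}=\hat\vf(0)+2Z\vf+2Z\hat\vf-\ell_\vf.
\end{equation}
\end{Prop}
\begin{proof}
Replacing $\vf$ by $x\mapsto\vf(xg)$, it suffices to check both identities at $e$. Let
$$\psi(a)=\int_{\R^{2n-2}}\int_\R\vf(a,w,s)\,ds\,dw.$$
By \eqref{e:full} and \eqref{e:q}, $\cP_{Z\vf}(e)$ is the average over $t,\tau,m$, as in \S\ref{s:coord}, of
$$\sum_{(a,w,b)\in\Z^{2n}\setminus\{0\}}\vf\big(a,\ (w+at)m,\ b+a\tau+\omega(w,t)\big).$$
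We use repeatedly that if $\xi$ is uniformly distributed modulo $\Z^d$, then the average of $\sum_{v\in\Z^d}u(v+\xi)$ is $\int_{\R^d}u$. The rearrangements are justified by first making them for $|\vf|$.
\begin{enumerate}
\item Fix $a\neq0$. Then $a\tau$ is uniform modulo $1$, so summing over $b$ and averaging over $\tau$ gives $\int_\R\vf(a,(w+at)m,s)\,ds$. Also $at$ is uniform modulo $\Z^{2n-2}$ and $\det m=1$, so summing over $w$ and averaging over $t$ gives $\psi(a)$.
\item Let $a=0$ and $w\neq0$, which occurs only for $n\geq2$. Then $\omega(w,t)$ is uniform modulo $1$, so summing over $b$ and averaging over $t$ gives $\int_\R\vf(0,wm,s)\,ds$. By \eqref{e:full} on $Y_{n-1}$, summing over $w$ and averaging over $m$ gives $\psi(0)$.
\item The terms with $a=0$ and $w=0$ give $\sum_{b\neq0}\vf(be)=2Z\vf(e)$.
\end{enumerate}
When $n=1$, the missing term $\psi(0)$ equals $\ell_\vf(e)$. So for every $n$,
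$$\cP_{Z\vf}(e)=2Z\vf(e)+\sum_{a\in\Z}\psi(a)-\ell_\vf(e).$$
Since $\omega((a,w,b),e)=a$, the ordinary Fourier transform of $\psi$ is $s\mapsto\hat\vf(se)$. Both functions are continuous and $O((1+|s|)^{-3})$, so Poisson summation gives
$$\sum_{a\in\Z}\psi(a)=\sum_{k\in\Z}\hat\vf(ke)=\hat\vf(0)+2Z\hat\vf(e),$$
which proves \eqref{e:period}. Finally, Fourier inversion gives $\psi(0)=\int_\R\hat\vf(se)\,ds$, which for $n=1$ says that $\ell_\vf(e)=\ell_{\hat\vf}(e)$.
\end{proof}

\section{The second moment formula}
\subsection{The isometry}
Let $\cS$ be the space of even Schwartz functions $\vf$ with $\ell_\vf=0$, a condition that is empty for $n\geq2$. Let $\cW=Z\cS$. The space $\cS$ is stable under dilations and, by Proposition \ref{p:period}, under the Fourier transform. As $Z$ is injective on $L^1$, the rule $\iota(Z\vf)=Z\hat\vf$ defines a linear involution of $\cW$.

\begin{Prop}\label{p:iso}
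We have $\cW\subseteq L^1\cap L^2$, and for $f,h\in\cW$
\begin{equation}\label{e:inner}
\langle F_f,F_h\rangle=\frac1{\zeta(2n)^2}\int f\,dx\int\overline h\,dx+\frac2{\zeta(2n)}\big(\langle f,h\rangle+\langle\iota(f),h\rangle\big).
\end{equation}
Moreover, $\|\iota(f)\|_2=\|f\|_2$.
\end{Prop}
\begin{proof}
We first check convergence. Each $f=Z\vf\in\cW$ is integrable, and is $O(\|x\|^{-1})$ by \eqref{e:Zbound}. When $n=1$ it is even bounded, because
$$|f(x)|=\left|\sum_{k\geq1}\vf(kx)-\int_0^\infty\vf(sx)\,ds\right|\leq\int_0^\infty\left|\frac{d}{ds}\vf(sx)\right|ds,$$
and the variation of a Schwartz function along rays is uniformly bounded. So for every $n$, both $|f|^2$ and $(1+\|x\|^{-1})|f|$ are integrable. Also $\cP_{|f|}\ll\cP_{Z\rho}\ll1+\|x\|^{-1}$, by \eqref{e:period} for $\rho$ and \eqref{e:Zbound}. Hence Lemma \ref{l:unfold} applies to all $f,h\in\cW$.

Now \eqref{e:period} and \eqref{e:full} give $\cP_f=\zeta(2n)^{-1}\int f\,dx+2f+2\iota(f)$, and \eqref{e:inner} follows. Every term of \eqref{e:inner} other than the last is Hermitian in $(f,h)$, so the last one is too:
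$$\langle\iota(f),h\rangle=\langle f,\iota(h)\rangle.$$
Taking $h=\iota(f)$ and using $\iota^2=1$, we get $\|\iota(f)\|_2=\|f\|_2$.
\end{proof}

\subsection{Density}
To pass from $\cW$ to general functions we need the following.

\begin{Lem}\label{l:dense}
The space $\cW$ is dense among the even functions in $L^1\cap L^2$, for the norm $\|\cdot\|_1+\|\cdot\|_2$.
\end{Lem}
\begin{proof}
For $n\geq2$ this holds because $\cS$ is dense and, by \S\ref{s:dil}, $Z$ is bounded and invertible on this space.

Let $n=1$. Fix a disc $B=\{\|x\|<R\}$, and let $V$ be the $L^2$-closure of the set of functions in $\cW$ that vanish outside $B$. On $B$ the $L^2$-norm controls the $L^1$-norm, and $R$ is arbitrary, so it suffices to show that $V$ contains every even $h\in C_c^\infty(B)$. The space $V$ is stable under each $D_k$. It is also weakly closed, and therefore
\begin{equation}\label{e:weak}
\text{the $L^1$-limit of an $L^2$-bounded sequence in $V$ lies in $V$.}
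\end{equation}

For $0\leq\ve\leq1$ put
$$Z_\ve=\sum_{k\geq1}k^{-\ve}D_k,\qquad Z_\ve^{-1}=\sum_{k\geq1}\mu(k)k^{-\ve}D_k,\qquad \vf_\ve=h-2^{1-\ve}D_2h.$$
Then $\vf_0\in\cS$, so $Z\vf_0\in V$. For $\ve>0$ both series converge in operator norm on $L^2$, so $Z_\ve^{-1}$ preserves $V$, and its norm is at most $\zeta(1+\ve)\ll1/\ve$. Since $Z_\ve\vf_\ve=\sum_k(-1)^{k-1}k^{-\ve}D_kh$, the difference $r_\ve=Z\vf_0-Z_\ve\vf_\ve$ is
$$r_\ve(x)=\sum_{k\leq R/\|x\|}(1-k^{-\ve})(-1)^{k-1}h(kx).$$
Pairing consecutive terms shows that the partial sums of $(-1)^{k-1}h(kx)$ are bounded by $C=\|h\|_\infty+R\|\nabla h\|_\infty$. The weights $1-k^{-\ve}$ are increasing and lie in $[0,\ve\log k]$. Summation by parts now gives $|r_\ve(x)|\leq2C\ve\log(R/\|x\|)$ on $B$, so that $\|r_\ve\|_2\ll\ve$. Consequently the functions
$$Z_\ve^{-1}Z\vf_0=\vf_\ve+Z_\ve^{-1}r_\ve\in V$$
stay bounded in $L^2$ as $\ve\to0$. They tend to $\vf_0$ in $L^1$, because $Z_\ve^{-1}\to Z^{-1}$ in operator norm on $L^1$. By \eqref{e:weak}, $\vf_0=h-2D_2h\in V$.

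Applying powers of $2D_2$ and adding, we get $h-(2D_2)^jh\in V$ for all $j\geq1$. The operator $2D_2$ preserves the $L^2$-norm and halves the $L^1$-norm, so \eqref{e:weak} gives $h\in V$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
By Proposition \ref{p:iso} and Lemma \ref{l:dense}, $\iota$ extends to a linear isometry of $L^2_{\rm even}(\R^{2n})$. Given an even $f\in L^1\cap L^2$, choose $f_j\in\cW$ tending to $f$ in both norms. By \eqref{e:mean} for $|f_j-f|$, we have $F_{f_j}\to F_f$ in $L^1(Y_n)$. By \eqref{e:inner} for the differences $f_i-f_j$, the sequence $F_{f_j}$ is Cauchy in $L^2(Y_n)$, so it converges to $F_f$ there as well. Formula \eqref{e:main} holds for each $f_j$ by \eqref{e:inner}, and letting $j\to\infty$ gives it for $f$.\qed

\end{document}
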